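\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{Assumptions A}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\d{\mathrm d}\def\e{\mathrm e}
\def\cH{\mathcal H}\def\cY{\mathcal Y}\def\cL{\mathcal L}
\def\cQ{\mathcal Q}\def\cK{\mathcal K}\def\cT{\mathcal T}\def\cF{\mathcal F}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{\Large Spike Trains in Spatio-Temporal Hybrid (PDMP) Models:\\ Langevin Approximation and Kardar--Parisi--Zhang Fluctuations.\\ Application to Electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{0.85\textwidth}
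\emph{Abstract:} We consider the cable equation coupled to $N$ Markovian ion channels per unit length. We determine the fluctuations of whole spike trains on the time scale $N$, where channel noise competes with refractoriness. For a linearly stable pulse with a monotone, repulsive wake, we approximate the process pathwise by a Langevin system with one coordinate per spike. The approximation holds up to time $N^{1+\kappa}$, uniformly in the number of spikes. The Langevin system is the exactly solvable O'Connell--Yor polymer. It follows that the $k$th spike of a burst is displaced like the largest eigenvalue of a $k\times k$ GUE matrix, and that the last spike of a long burst has Tracy--Widom fluctuations with exponent $1/3$. All hypotheses are verified for FitzHugh--Nagumo kinetics.
\end{minipage}\end{center}

\section{Introduction}

This paper concerns the global fluctuations of a hybrid model of the axon, on the time scale at which they alter the signal that the axon carries. The model is a Piecewise Deterministic Markov Process (PDMP) which couples the cable equation to $N$ ion channels per unit length. Models of this kind converge as $N\to\infty$ to systems of Hodgkin--Huxley type \cite{Austin,RTW,FMM}. For compartmental models, Riedler and Thieullen \cite{RT} established the central limit theorem, with a distribution-valued Ornstein--Uhlenbeck limit on bounded time intervals. Their aims were to understand the effect of channel noise on nerve signals and to obtain a tractable Langevin model for it. On a bounded time interval, however, noise moves no spike by a visible amount. The intervals of a spike train, which carry the information, change by order one only after a time of order $N$. We identify the fluctuations in this regime. They are non-Gaussian and exactly solvable.

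Two effects are at work. Channel noise makes each spike diffuse, with variance $\sigma^2t/N$. Each spike is also slowed by the refractory wake of its predecessor, by an amount $J\e^{-\lambda d}$ at distance $d$. The effects balance when $d\approx\lambda^{-1}\log N$. Theorem \ref{main} shows that the PDMP is then a superposition of pulses whose centres follow
\begin{equation}\label{sde}
\d Y_k=\bigl(c_N-J\e^{-\lambda(Y_{k-1}-Y_k)}\bigr)\,\d t+\sigma N^{-1/2}\,\d B_k ,
\end{equation}
with independent Brownian motions $B_k$. After rescaling, \eqref{sde} is the free energy of the O'Connell--Yor polymer \cite{OY}, an integrable member of the Kardar--Parisi--Zhang class. The balance need not be imposed initially: Theorem \ref{burst} shows that a burst of fixed spacing reaches it, forgets its spacing, and converges to the point-to-point polymer. Corollary \ref{cor} then gives random matrix laws for the spike positions. In particular, the last of $K$ spikes fluctuates by order $K^{1/3}$ at times when the first fluctuates by order $K^{1/2}$.

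\medskip

The variability of conduction along noisy axons has been studied by simulation \cite{Ho1,FL}. Horikawa \cite{Ho2} added noise to the kinematic description of spike trains \cite{MR} and computed interval spectra from it. That work is formal, but it anticipates the structure of \eqref{sde}. Deterministic pulse interaction is treated rigorously in \cite{Ei,ZM}, from which we take the superposition ansatz and the form of the coefficient $J$. For a single wave under Gaussian noise, phase diffusion and speed corrections are studied in \cite{KS,HH,EGK}, and multi-front reductions of gradient equations appear in \cite{ABK}. The closest rigorous result known to us is that of Bertini, Brassesco and Butt\`a \cite{BBB}. They show that one Allen--Cahn front at logarithmic distance from a boundary converges to a diffusion with exponential drift. We share their balance of scales, and the device of re-centring at discrete times, which goes back to \cite{BDP}. To our knowledge, no limit theorem was available for interacting spikes under channel noise, and the O'Connell--Yor polymer had not been derived from an excitable medium. The exact laws of the polymer are quoted from \cite{Bar,BCF}.

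\medskip

Section \ref{smodel} defines the process and Section \ref{sdet} describes the pulses of its deterministic limit. The results are stated and discussed in Section \ref{sres} and proved in Section \ref{sproof}. Section \ref{sapp} verifies the assumptions for FitzHugh--Nagumo kinetics. The Appendix proves two deterministic lemmas.

\begin{remark}[Notation]
Brackets $\pr{\cdot}{\cdot}$ denote the $L^2(\R)$ pairing and its extension to distributions. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-n})$ for every $n$. Constants may depend on the coefficients of the model and on the exponent $D$ below. They never depend on $N$, on the length of the axon or on the number of spikes. We take $N$ large throughout.
\end{remark}

\section{A Piecewise Deterministic Model of the Axon}\label{smodel}

\subsection{The process}

The axon is a circle of length $L\in N^{-1}\mathbb N$, with $1\le L\le N^D$ for a fixed $D$. We identify functions and measures on it with their $L$-periodic lifts to $\R$. At $x_i=i/N$ sits a channel with state $\Theta^i\in\{0,\dots,m\}$. The potential $U$ and the channels evolve by
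\begin{equation}\label{model}
\partial_tU=\partial_x^2U+f(U)+\frac1N\sum_ig_{\Theta^i}(U(x_i))\,\delta_{x_i},\qquad
\Theta^i:\ j\to l\ \text{ at rate }q_{jl}(U(x_i)).
\end{equation}
The functions $f$, $g_j$ and $q_{jl}\ge0$ are smooth and bounded with all their derivatives, and $q_{jj}=0$. Our theorems confine $U$ to a bounded interval, so unbounded coefficients such as Ohmic currents are covered by truncation. Between jumps, \eqref{model} is a semilinear heat equation with a globally Lipschitz nonlinearity from $H^{3/4}$ to $H^{-3/4}$. Since the rates are bounded, it defines a regular PDMP with $U$ continuous in $H^{3/4}$. Initial conditions are deterministic; random ones are covered by conditioning.

Put $z_j=N^{-1}\sum_i\mathbf 1_{\{\Theta^i=j\}}\delta_{x_i}$ and $\mu=\sum_jz_j$. Let $e_1,\dots,e_m$ be the basis of $\R^m$, $e_0=0$ and $e_{jl}=e_l-e_j$. For $p\in\R^m$ set $p_0=1-\sum_{j\ge1}p_j$ and consider the vector field
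\[
(u,p)\mapsto\Bigl(f(u)+\sum_jp_jg_j(u),\ \sum_{j,l}p_jq_{jl}(u)\,e_{jl}\Bigr).
\]
Fix a zero $w_*$ of it, the rest state, and let $F(w)$ be its value at $w_*+w$. With $A=\operatorname{diag}(\partial_x^2,0)$ and $G(u)=(g_0(u),\sum_lq_{0l}(u)e_l)$, the process $W=(U,z_1,\dots,z_m)-w_*$ solves
\begin{equation}\label{spde}
\d W=\bigl(AW+F(W)+G(U)(\mu-1)\bigr)\,\d t+\d M .
\end{equation}
Here $M$ is the compensated sum of the jumps of $(z_1,\dots,z_m)$, and its voltage component is zero. The term $F(W)$ makes sense because $F$ is affine in $p$.

\subsection{Norms and the size of the noise}

Let $\cH=H^{3/4}(\R)\times H^{-3/4}(\R)^m$ and $\cY=H^{-3/4}(\R)^{1+m}$. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define
\[
|w|_y=\|\chi(\cdot-y)w\|_{\cH},\qquad \|w\|=\sup_y|w|_y,\qquad [w]_y=\sup_{y'}\e^{-\eta|y-y'|}|w|_{y'},
\]
where $\eta>0$ is chosen in Lemma \ref{semigroup}. A superscript $-$ means that $\cH$ is replaced by $\cY$. The norm $\|\cdot\|$ is translation invariant and controls the supremum norm of the voltage. The space $H^{3/4}$ is an algebra which acts on $H^{-3/4}$, and $F$ is affine in $p$. Hence, for $n\le3$ and bounded $\|w\|$,
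\begin{equation}\label{nem}
|F^{(n)}(w)[v_1,\dots,v_n]|_y^-\le C\prod_{i\le n}\ \sup_{|y'-y|\le4}|v_i|_{y'} .
\end{equation}
We use this with Taylor's formula without further comment. We also use Rosenthal's inequality \cite{Pin}: a Hilbert-valued martingale $\mathcal M$ started at $0$, with predictable bracket $\langle\mathcal M\rangle$, satisfies
\begin{equation}\label{ros}
\E\sup_t\|\mathcal M_t\|^n\le C_n\Bigl(\E\langle\mathcal M\rangle_\infty^{n/2}+\E\sum_t\|\Delta\mathcal M_t\|^n\Bigr),\qquad n\ge2 .
\end{equation}

\begin{lemma}\label{noise}
\textup{(a)} $\|\mu-1\|^-\le CN^{-3/4}$, and $|\pr{h}{\mu-1}|\le CN^{-2}\|h''\|_{L^1}$ for $h\in W^{2,1}(\R)$.

\textup{(b)} Let $\nu_t=\sup_{0\le s\le1}\|M_{t+s}-M_t\|$. Then $\E[\nu_t^n\,|\,\cF_t]^{1/n}\le C_{n,\epsilon}N^{-1/2+\epsilon}$ for all $n\ge1$ and $\epsilon>0$.
\end{lemma}

\begin{proof}
Part (a) follows from $\mu-1=\sum_{n\ne0}\e^{2\pi\mathrm inNx}$. For (b), note that $\delta_x\in H^{-3/4}$. So the martingale $\chi(\cdot-y)(M_{t+s}-M_t)$ has jumps of size $O(1/N)$ at rate $O(N)$, and by \eqref{ros} its $n$th moment is $O(N^{-n/2})$. The supremum over $y$ is controlled by $O(L)$ values of $y$, and $L^{1/n}\le N^\epsilon$ for large $n$. Smaller $n$ follow from Jensen's inequality.
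\end{proof}

\section{Pulses of the Deterministic Limit}\label{sdet}

The deterministic limit of \eqref{spde} is $\partial_tw=Aw+F(w)$. All our hypotheses concern a single travelling pulse of this equation.

\begin{assA}\
\begin{itemize}
\item[(A1)] There are $c>0$ and a smooth $\phi\not\equiv0$ with $A\phi+c\phi'+F(\phi)=0$ and $\phi(\pm\infty)=0$.
\item[(A2)] The pulse is linearly stable. That is, the semigroup $S(t)$ of $\cL=A+c\partial_x+F'(\phi)$ on $L^2(\R)^{1+m}$ satisfies $\|S(t)-\Pi\|\le C\e^{-\omega_0t}$ for some $\omega_0>0$. Here $\Pi w=\pr{\psi}{w}\phi'$, with $\cL^*\psi=0$ and $\pr{\psi}{\phi'}=1$.
\item[(A3)] The polynomial $\det(\operatorname{diag}(\xi^2,0,\dots,0)+c\xi I+F'(0))$ has a simple root $\xi=\lambda>0$, and its other roots satisfy $|\operatorname{Re}\xi|>\lambda$.
\item[(A4)] The constants $J$ and $\sigma^2$ in \eqref{consts} below are positive.
\end{itemize}
\end{assA}

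The roots in (A3) are the eigenvalues of the travelling wave equation at rest, and their negatives are those of the adjoint equation. The standard asymptotics near a hyperbolic equilibrium therefore give $r\in\R^{1+m}$ and $\lambda'\in(\lambda,5\lambda/4]$ such that
\begin{equation}\label{tails}
\phi(x)=r\e^{\lambda x}\mathbf 1_{\{x<0\}}+O(\e^{-\lambda'|x|}),\qquad |\phi^{(n)}(x)|+|\psi^{(n)}(x)|\le C_n\e^{-\lambda|x|}.
\end{equation}
Write $(\bar u,\bar p)=w_*+\phi$, and let $\psi_p\in\R^m$ be the channel component of $\psi$. We define
\begin{equation}\label{consts}
J=\int_\R\psi\cdot\bigl(F'(\phi)-F'(0)\bigr)r\,\e^{\lambda x}\,\d x,\qquad
\sigma^2=\sum_{j,l}\int_\R\bar p_j\,q_{jl}(\bar u)\,(\psi_p\cdot e_{jl})^2\,\d x .
\end{equation}

A \emph{train} of $K$ spikes is a decreasing sequence $X=(X_k)_{k\in\Z}$ with $X_{k+K}=X_k-L$. Spike $k$ follows spike $k-1$ at distance $d_k=X_{k-1}-X_k$. The profile of the train is $\Phi_X=\sum_{k\in\Z}\phi(\cdot-X_k)$. The next two lemmas are proved in the Appendix.

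\begin{lemma}\label{semigroup}
There are $\omega>0$ and $\eta\in(0,\lambda/4]$ such that, for all $y\in\R$ and $t>0$,
\[
[\Pi w]_y\le C[w]_y^-,\qquad [(S(t)-\Pi)w]_y\le C\e^{-\omega t}\min\bigl\{[w]_y,\ (1+t^{-3/4})[w]_y^-\bigr\}.
\]
\end{lemma}

\begin{lemma}\label{inter}
Let all gaps of $X$ be at least $\ell\ge1$, and put $R=F(\Phi_X)-\sum_jF(\phi(\cdot-X_j))$. Then $\sup|R|\le C\e^{-\lambda\ell}$ and
\[
\pr{\psi(\cdot-X_k)}{R}=J\e^{-\lambda d_k}+O(\e^{-\lambda'\ell}).
\]
\end{lemma}

\section{Limit Theorems for Global Fluctuations}\label{sres}

\subsection{The main results}

We assume (A1)--(A4) throughout. The statements involve constants $b\in\R$, $\kappa>0$ and $C_0$, which depend only on the coefficients of \eqref{model}; $b$ is given by \eqref{defb}. We set
\[
c_N=c+b/N,\qquad \varrho=JN/(\lambda\sigma^2).
\]

\begin{theorem}[Langevin approximation]\label{main}
Let $X$ be a train of any number $K$ of spikes with
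\[
\min_kd_k\ge(1-\kappa)\lambda^{-1}\log N,\qquad \|W_0-\Phi_X\|\le N^{-1/2+\kappa}.
\]
On an extension of the probability space there are independent standard Brownian motions $B_1,\dots,B_K$ such that the solution of \eqref{sde} with $Y(0)=X$ and $Y_{k+K}=Y_k-L$ satisfies, w.o.p.,
\begin{equation}\label{close}
\|W_t-\Phi_{Y(t)}\|\le N^{-\kappa}\qquad\text{for all }t\le N^{1+\kappa}.
\end{equation}
\end{theorem}

The bound \eqref{close} determines the spike positions up to $O(N^{-\kappa})$. To recognise the polymer, put
\begin{equation}\label{scale}
s=\lambda^2\sigma^2t/N,\qquad h_k(s)=-\lambda\bigl(Y_k(t)-c_Nt\bigr)-(k-1)\log\varrho,\qquad \beta_k(s)=-\lambda\sigma N^{-1/2}B_k(t).
\end{equation}
The $\beta_k$ are standard Brownian motions, and \eqref{sde} becomes $\d h_k=\e^{h_{k-1}-h_k}\d s+\d\beta_k$. The variables $\e^{h_k}$ solve a linear equation, so there is no explosion. The fundamental solution of this linear equation on an open chain is the O'Connell--Yor partition function
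\[
Z_{j,k}(s,s')=\int_{s=s_{j-1}<s_j<\dots<s_k=s'}\exp\Bigl(\sum_{i=j}^k\bigl(\beta_i(s_i)-\beta_i(s_{i-1})\bigr)\Bigr)\,\d s_j\cdots\d s_{k-1},\qquad j\le k .
\]
We write $Z_k(s)=Z_{1,k}(0,s)$.

\begin{theorem}[Universal law of a burst]\label{burst}
Let $L\ge N$ and $K\ge2$. Suppose that $X_1=0$,
\[
C_0\log K\le d_k\le(1-\kappa)\lambda^{-1}\log N\quad(2\le k\le K),\qquad \|W_0-\Phi_X\|\le K^{-C_0}.
\]
On an extension there are a process $Y$, a random shift $\gamma_N$ with $|\gamma_N|\le C$, and independent standard Brownian motions $\beta_k$ with the following property. With probability tending to one, for all $t\in[N^{1-\kappa/4},N^{1+\kappa}]$ and $1\le k\le K$, the bound in \eqref{close} holds and
\[
Y_k(t)=c_Nt-\frac{k-1}{\lambda}\log\varrho-\frac1\lambda\log Z_k\Bigl(\frac{\lambda^2\sigma^2t}{N}\Bigr)+\gamma_N+o(1).
\]
The term $o(1)$ is uniform in $k$ and $t$.
\end{theorem}

The hypotheses allow a fixed number of spikes, with gaps and an initial perturbation that do not depend on $N$. They also allow $K$ to grow like a small power of $N$.

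\begin{corollary}\label{cor}
In the setting of Theorem \ref{burst}, the following limits hold in law as $N\to\infty$.
\begin{itemize}
\item[\textup{(i)}] Let $K$ be fixed and $t=sN/(\lambda^2\sigma^2)$. The gaps $\lambda(Y_{k-1}-Y_k)(t)-\log\varrho$, $2\le k\le K$, converge jointly to $\log(Z_k(s)/Z_{k-1}(s))$, locally uniformly in $s>0$.
\item[\textup{(ii)}] Let $K$ be fixed, $t/N\to\infty$ and $t\le N^{1+\kappa}$. Then
\[
\Bigl(\frac{c_Nt-(k-1)\lambda^{-1}\log N-Y_k(t)}{\sigma\sqrt{t/N}}\Bigr)_{1\le k\le K}
\]
converges to the vector of largest eigenvalues of the upper left $k\times k$ corners of a $K\times K$ Hermitian matrix $H$ with density proportional to $\exp(-\frac12\operatorname{Tr}H^2)$.
\item[\textup{(iii)}] Let $K\to\infty$ and $t=\Psi'(\theta)KN/(\lambda^2\sigma^2)$, where $\Psi$ is the digamma function and $\theta>0$ is fixed. Then
\[
\frac{\lambda\bigl(c_Nt-Y_K(t)\bigr)-(K-1)\log\varrho-K\bigl(\theta\Psi'(\theta)-\Psi(\theta)\bigr)}{(-\Psi''(\theta)/2)^{1/3}\,K^{1/3}}
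\]
converges to the GUE Tracy--Widom law.
\end{itemize}
\end{corollary}

\subsection{Discussion of the assumptions}

Assumption (A2) follows from spectral stability \cite{GLS}. Assumption (A3) says that the slowest spatial mode is a monotone wake behind the pulse. The sign $J>0$ says that this wake slows the next pulse, which is the usual effect of refractoriness. Oscillating wakes are not covered, and we make no claim about the original squid axon parameters. The exponent $\kappa$ is small and we have not tried to optimise it.

The initial condition of Theorem \ref{main} holds w.o.p.\ if the voltage is that of the train and the channel states are drawn independently, with the probabilities prescribed by the train. This follows as in Lemma \ref{noise}.

The circle serves two purposes. If $L$ is large, it stands for an open axon. If the spikes fill it, it describes re-entry. In the latter case \eqref{sde} preserves the law under which the variables $\varrho\,\e^{-\lambda d_k}$ are independent and Gamma distributed, conditioned on $\sum d_k=L$; see the proof of Lemma \ref{gaps}. This is a nonlinear counterpart of the white interval spectrum found in \cite{Ho2}.

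\section{Proof of the Theorems}\label{sproof}

We re-centre the train at discrete times. Section \ref{sstep} expands one step pathwise to second order. Sections \ref{squad} and \ref{sbm} treat the quadratic and the linear noise terms. Section \ref{sconc} sums the steps, using a monotonicity property of \eqref{sde} in place of Gronwall's lemma. Section \ref{sburst} applies the same one-step expansion to a burst.

\subsection{One step}\label{sstep}

Set $\vartheta=\min(\eta,\lambda'-\lambda)/\lambda\le1/4$ and $\tau=\vartheta/10$. We call the pair $(W,X)$ \emph{$\delta$-admissible} if, for all $k$,
\[
\e^{-\lambda d_k}\le\delta^2,\qquad \|W-\Phi_X\|\le\delta,\qquad |\pr{\psi(\cdot-X_k)}{W-\Phi_X}|\le\delta^2 .
\]
Consider a step $[0,T]$ starting from the train $X$. Let $\cT^k_tw=w(\cdot+X_k+ct)$ and
\[
v_k(t)=\cT^k_t(W_t-\Phi_{X+ct}),\qquad \zeta_k(t)=\int_0^tS(t-s)\cT_s^k\,\d M_s,\qquad \xi_k=-\int_0^T\pr{\psi}{\cT^k_s\,\d M_s}.
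\]
The new centres are defined by
\begin{equation}\label{update}
X_k'=X_k+cT+a_k,\qquad a_k=-\alpha_k-\tfrac12\pr{\psi}{\phi''}\alpha_k^2-\alpha_k\pr{\psi'}{v_k(T)},\qquad \alpha_k=\pr{\psi}{v_k(T)}.
\end{equation}
On paths $(w_t)_{t\le T}$ we use the quadratic form
\[
\cQ(w)=-\frac12\int_0^T\pr{\psi}{F''(\phi)[w_t,w_t]}\,\d t-\frac12\pr{\psi}{\phi''}\pr{\psi}{w_T}^2-\pr{\psi}{w_T}\pr{\psi'}{w_T}.
\]
Since $2\eta<\lambda$, its symmetric bilinear form satisfies
\begin{equation}\label{qbound}
|\cQ(w,\tilde w)|\le C\int_0^T[w_t]_0[\tilde w_t]_0\,\d t+C[w_T]_0[\tilde w_T]_0 .
\end{equation}

\begin{proposition}\label{step}
There are $\delta_0$ and $T_0$ with the following property. Let $\delta\le\delta_0$, $T_0\le T\le\delta^{-\tau}$ and $N^{-1/2}\le\nu\le\delta/T_0$. Suppose that $(W_0,X)$ is $\delta$-admissible and that $\nu_i\le\nu$ for all integers $0\le i\le T$. Then $\sup_{t\le T}\|v_k(t)\|+|a_k|\le CT\delta$, $|\cQ(\zeta_k)|\le CT^3\nu^2$, and
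\begin{gather}
\|W_T-\Phi_{X'}\|\le\delta/2,\qquad |\pr{\psi(\cdot-X_k')}{W_T-\Phi_{X'}}|\le\delta^2/4,\label{renew}\\
a_k=-TJ\e^{-\lambda d_k}+\xi_k+\cQ(\zeta_k)+O(\delta^2).\label{incr}
\end{gather}
\end{proposition}

The point of \eqref{incr} is that its error carries no factor $T$.

\begin{proof}
Fix $k$, translate so that $X_k=0$, and drop the index $k$. Put $\Phi=\Phi_X$ and $\phi_j=\phi(\cdot-X_j)$. All gaps are at least $\ell=2\lambda^{-1}\log(1/\delta)$. We use repeatedly that $T^6\delta^\vartheta$ is as small as we wish and that $N^{-3/4}\le\delta^{3/2}$. By \eqref{spde},
\begin{equation}\label{duh}
v(t)=S(t)v(0)+\zeta(t)+e(t),\qquad e(t)=\int_0^tS(t-s)H(s)\,\d s,
\end{equation}
where
\[
H=R+\bigl(F'(\Phi)-F'(\phi)\bigr)v+\bigl(F(\Phi+v)-F(\Phi)-F'(\Phi)v\bigr)+\cT_t\bigl(G(U)(\mu-1)\bigr).
\]

\emph{Step 1: the stochastic convolution.} The semigroup of $A+c\partial_x$ acts on the channel components by translation, and $M$ has no voltage component. So for $i\le t\le i+1$, Duhamel's formula gives
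\[
\int_i^tS(t-s)\cT_s\,\d M_s=\cT_t(M_t-M_i)+\int_i^tS(t-s)F'(\phi)\cT_s(M_s-M_i)\,\d s .
\]
This has norm at most $C\nu_i$. Summing over $i$ with Lemma \ref{semigroup} yields
\begin{equation}\label{zeta}
\|\zeta(t)\|\le C\sum_{0\le i\le t}\nu_i\le C(1+t)\nu,\qquad \|(1-\Pi)\zeta(t)\|\le C\nu .
\end{equation}
The bound on $\cQ(\zeta)$ follows from \eqref{qbound}.

\emph{Step 2: the a priori bound.} Let $I$ be the set of points for which $X_k$ is a nearest centre. If $y\in I$, every other centre is at distance at least $\ell/2$ from $y$. Hence
\[
[(F'(\Phi)-F'(\phi))v]_y^-\le C\|v\|\sum_{j\ne k}\e^{-\eta|y-X_j|}\le C\delta^\vartheta\|v\| .
\]
Suppose that $\|v\|\le T^2\delta$ before time $t$. By Lemmas \ref{noise} and \ref{inter}, for $y\in I$,
\[
[H]^-_y\le C\bigl(\delta^2+\delta^\vartheta\|v\|+\|v\|^2+N^{-3/4}\bigr)\le CT^2\delta^{1+\vartheta}.
\]
Therefore
\begin{equation}\label{ebound}
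[e(t)]_y\le CT^3\delta^{1+\vartheta},\qquad y\in I .
\end{equation}
The sets $I$ belonging to the different centres cover $\R$. So \eqref{duh}--\eqref{ebound} give $\|v(t)\|\le CT\delta\le T^2\delta/2$. As $v$ is right-continuous, the supposition persists up to time $T$.

\emph{Step 3: the phase.} Since $\pr{\psi}{S(t)w}=\pr{\psi}{w}$, we have
\[
\alpha=\pr{\psi}{v(0)}-\xi+\int_0^T\pr{\psi}{H}\,\d t .
\]
By \eqref{tails},
\begin{equation}\label{overlap}
\sum_{j\ne k}\int\e^{-\lambda|x|-\lambda|x-X_j|}\,\d x\le C\e^{-3\lambda\ell/4}=C\delta^{3/2}.
\end{equation}
We pair the four terms of $H$ with $\psi$. The first gives $J\e^{-\lambda d_k}+O(\delta^{2+\vartheta})$ by Lemma \ref{inter}. The second gives $O(T\delta^{5/2})$ by \eqref{overlap}. The third gives $\frac12\pr{\psi}{F''(\phi)[v,v]}+O(T^3\delta^3)$. In the fourth, replace $U$ by the smooth voltage of the train at a cost $O(\|v\|N^{-3/4})$; what remains is $O(N^{-2})$ by Lemma \ref{noise}(a). Together with $|\pr{\psi}{v(0)}|\le\delta^2$ and \eqref{update}, this yields
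\[
a=-TJ\e^{-\lambda d_k}+\xi+\cQ(v)+O(\delta^2).
\]
By admissibility, Lemma \ref{semigroup} and \eqref{ebound}, we have $[v(t)-\zeta(t)]_0\le C\delta\e^{-\omega t}+CT^3\delta^{1+\vartheta}$. Also $[\zeta(t)]_0\le C(1+t)\delta$. Hence \eqref{qbound} gives $|\cQ(v)-\cQ(\zeta)|\le C\delta^2+CT^5\delta^{2+\vartheta}\le C\delta^2$. This proves \eqref{incr}.

\emph{Step 4: re-centring.} All $a_j$ are $O(T\delta)$. In the moving frame the new remainder is
\[
\tilde v=v(T)+\sum_j\bigl(\phi_j-\phi_j(\cdot-a_j)\bigr).
\]
For $y\in I$ we have $|\tilde v-(1-\Pi)v(T)|_y\le CT^2\delta^2$. By \eqref{duh}--\eqref{ebound},
\[
|\tilde v|_y\le C\bigl(\e^{-\omega T}\delta+\nu+T^3\delta^{1+\vartheta}\bigr)\le\delta/2
\]
if $T_0$ is large and $\delta_0$ is small. Finally, Taylor's formula, \eqref{overlap} and $\pr{\psi'}{\phi'}=-\pr{\psi}{\phi''}$ give
\begin{equation}\label{taylor}
\pr{\psi(\cdot-a)}{\tilde v}=\alpha+a+\tfrac12a^2\pr{\psi}{\phi''}-a\pr{\psi'}{v(T)}+O(T^3\delta^3+T\delta^{5/2}).
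\end{equation}
By the choice \eqref{update}, the explicit terms cancel up to $O(T^3\delta^3)$. This proves \eqref{renew}.
\end{proof}

\begin{remark}\label{newton}
Suppose that $\e^{-\lambda d_k}\le\delta^2/2$ and $\|W-\Phi_X\|\le\delta/C$, with $C$ large and $\delta$ small. Move each $X_k$ by $-\pr{\psi(\cdot-X_k)}{W-\Phi_X}$. The expansion \eqref{taylor}, taken to first order, shows that the resulting pair is $\delta$-admissible.
\end{remark}

In Sections \ref{squad}--\ref{sconc} we fix
\begin{equation}\label{params}
\kappa=\tau/40\le1/1600,\qquad \delta=N^{-1/2+2\kappa},\qquad \nu=N^{-1/2+\kappa},\qquad T=N^{13\kappa}.
\end{equation}
These values satisfy the constraints of Proposition \ref{step}. By Lemma \ref{noise}(b), its noise hypothesis holds w.o.p.\ on all steps up to time $N^2$.

\subsection{The quadratic term}\label{squad}

Let $w^{x,jl}_t=S(t)(0,e_{jl}\delta_x)$ be the linear response to one transition at $x$. By Lemma \ref{semigroup},
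\[
w_t^{x,jl}=(\psi_p(x)\cdot e_{jl})\,\phi'+\rho_t,\qquad [\rho_t]_0\le C\e^{-\omega t-\eta|x|}.
\]
Differentiating the equation in (A1) twice gives $\cL\phi''+F''(\phi)[\phi',\phi']=0$. Hence $\pr{\psi}{F''(\phi)[\phi',\phi']}=0$, and the integrand of $\cQ(w^{x,jl})$ decays exponentially in time. Denoting by $\cQ_{T'}$ the form with horizon $T'$, we conclude that there is a limit $\cK_{jl}(x)$ with
\begin{equation}\label{klim}
|\cQ_{T'}(w^{x,jl})-\cK_{jl}(x)|\le C\e^{-\omega T'-2\eta|x|}.
\end{equation}
We have $\|\delta_x-\delta_{x'}\|_{H^{-3/4}}\le C|x-x'|^{1/4}$. By bilinearity, the local $C^{1/4}$ norm of $\cK_{jl}$ near $x$ is therefore $O(\e^{-2\eta|x|})$. We define
\begin{equation}\label{defb}
b=\sum_{j,l}\int_\R\bar p_j\,q_{jl}(\bar u)\,\cK_{jl}\,\d x .
\end{equation}

\begin{lemma}\label{quad}
If $(W_0,X)$ is $\delta$-admissible, then $\E\cQ(\zeta_k)=bT/N+O(1/N)$. Moreover $\E[|\cQ(\zeta_k)|^n]^{1/n}\le C_nT^3N^{-1+\kappa}$ for all $n$.
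\end{lemma}

\begin{proof}
The moment bound follows from \eqref{qbound}, the first inequality in \eqref{zeta}, and Lemma \ref{noise}(b).

The path $\zeta_k$ is an integral against the compensated jump measure. A transition $j\to l$ of channel $i$ at time $s$ contributes $N^{-1}\sum_{n\in\Z}w^{x+nL,jl}_{\cdot-s}$, where $x=x_i-X_k-cs$. By It\^o's isometry, $\E\cQ(\zeta_k)$ is the expected sum over all transitions of $\cQ$ evaluated at these contributions. By \eqref{qbound}, the cross terms between different $n$ add up to $O(T^2\e^{-\eta L/2}/N)$. This is $O(1/N)$ because $\e^{-\lambda L}\le\delta^2$. Applying \eqref{klim} with $T'=T-s$, we get
\[
\E\cQ(\zeta_k)=\frac1N\,\E\int_0^T\sum_{j,l}\pr{\cK_{jl}}{\cT_s^k(q_{jl}(U)z_j)}\,\d s+O(1/N).
\]
The integrand is bounded, so we may restrict to the event of Proposition \ref{step}. On it, the measure $q_{jl}(U)z_j$ differs from the corresponding function of the train by $O(T\delta)$ in the local $H^{-3/4}$ norm. Both have locally bounded mass. Mollifying $\cK_{jl}$ at scale $h$ shows that the pairing changes by $O(h^{1/4}+T\delta h^{-3/4})$, and we take $h=T\delta$. Replacing the train by the single pulse costs $O(\delta^\vartheta)$. So the integrand equals $b+O((T\delta)^{1/4}+\delta^\vartheta)=b+O(1/T)$.
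\end{proof}

\subsection{The linear term}\label{sbm}

In the setting of Theorem \ref{main}, Remark \ref{newton} gives a $\delta$-admissible initial train $X^0=X+O(\nu)$. Define $X^n$ by applying \eqref{update} on the successive steps of length $T$. Let $\hat t$ be the first multiple $nT$ at which $(W_{nT},X^n)$ is not $\delta$-admissible or $nT>N^{1+\kappa}$. This is a stopping time, and $\hat t\le2N^{1+\kappa}$. Put $X_k(t)=X_k^n+c(t-nT)$ for $nT\le t<(n+1)T$, and
\[
\xi_k(t)=-\int_0^{t\wedge\hat t}\pr{\psi(\cdot-X_k(s-))}{\d M_s}.
\]

\begin{lemma}\label{bm}
On an extension there are independent standard Brownian motions $B_1,\dots,B_K$ such that, w.o.p., $|\xi_k(t)-\sigma N^{-1/2}B_k(t)|\le N^{-1/6}$ for all $k$ and all $t\le\hat t$.
\end{lemma}

\begin{proof}
\emph{Disjoint windows.} Restrict $\psi$ to $|x|\le(4\lambda)^{-1}\log N$. The discarded martingale has jumps $O(1/N)$, and its bracket grows at rate $O(N^{-3/2})$. By \eqref{ros} it is at most $N^{-1/5}$ w.o.p. Before $\hat t$ the windows of different spikes are disjoint.

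\emph{Discrete increments.} We may realise the PDMP by giving each channel an independent Poisson clock of rate $N$. When its clock rings, a channel in state $j$ moves to $l$ with probability $q_{jl}(U(x_i))/N$, and otherwise stays. Suppose the $n$th ring occurs before $\hat t$ at a channel in the window of spike $k$, at position $x$ relative to that spike. Give this ring the label $k\bmod K$, and put
\[
D_n=-N^{-1}\psi_p(x)\cdot\bigl(\Delta e_\Theta-\E_n\Delta e_\Theta\bigr).
\]
Here $\Delta e_\Theta$ is the change in the state vector of the channel. The expectation $\E_n$ is conditioned on the past and on the time and place of the ring. Other rings are ignored.

The $D_n$ are martingale differences with $\E_n|D_n|^{a}\le C_aN^{-a-1}$ for $a\ge2$. Rings with a given label occur at rate $O(N^2\log N)$. The sum of the $D_n$ with label $k$ differs from the restricted $\xi_k$ by a compensated sum, over these rings, of terms of size $O(N^{-2})$. By \eqref{ros} this difference is at most $N^{-1/3}$ w.o.p.

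\emph{Embedding.} Apply the Skorokhod embedding for martingale differences \cite[Appendix I]{HaHe}. It realises the $D_n$ as increments of one Brownian motion over consecutive intervals. Their lengths $\varsigma_n$ satisfy
\[
\E_n\varsigma_n=\E_nD_n^2,\qquad \E_n\varsigma_n^a\le C_a\E_nD_n^{2a}.
\]
Each Brownian piece is sampled given $D_n$ and the past, independently of the future of the PDMP, and is included in the filtration from then on. The label of an interval is known at its start. The integrals of the Brownian motion over the intervals with different labels are thus orthogonal continuous martingales. By Knight's theorem \cite[Chapter V]{RY}, the pieces with label $k$ concatenate to a Brownian motion $\tilde B_k$, and $\tilde B_1,\dots,\tilde B_K$ are independent. After the last piece we continue them independently.

Let $V_k(t)$ be the sum of the $\varsigma_n$ with label $k$ up to time $t$. Then the corresponding sum of the $D_n$ is $\tilde B_k(V_k(t))$. By \eqref{ros}, $V_k$ stays within $N^{-1/2}$ of its compensator w.o.p. The compensator grows at rate
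\[
\frac1N\sum_{j,l}\bigl\langle(\psi_p(\cdot-X_k(t))\cdot e_{jl})^2,\ q_{jl}(U)z_j\bigr\rangle+O(N^{-3/2})=\frac{\sigma^2+O(T\delta)}N ,
\]
where the equality holds on the event of Proposition \ref{step}. Hence $|V_k(t)-\sigma^2t/N|\le N^{-2/5}$ for $t\le\hat t$, w.o.p. Set $B_k(t)=\sigma^{-1}N^{1/2}\tilde B_k(\sigma^2t/N)$. The claim follows from the modulus of continuity of Brownian motion and a union bound over $k\le K\le N^D$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{sconc}

Let $Y$ solve \eqref{sde} with these Brownian motions, and let $d_k^Y$ be its gaps.

\begin{lemma}\label{gaps}
W.o.p., $\e^{-\lambda d_k^Y(t)}\le CN^{-1+2\kappa}$ for all $k$ and all $t\le2N^{1+\kappa}$.
\end{lemma}

\begin{proof}
For $K=1$ the gap is constant, so let $K\ge2$. In the variables \eqref{scale}, put $G_k=h_k-h_{k-1}$ and $y_k=\e^{-G_k}=\varrho\,\e^{-\lambda d^Y_k}$. With indices modulo $K$,
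\begin{equation}\label{gapsde}
\d G_k=(y_k-y_{k-1})\,\d s+\d\beta_k-\d\beta_{k-1}.
\end{equation}
It is known that independent Gamma$(\theta)$ variables $y_k$ are stationary \cite{OY,CGS}; we recall why. The generator is the sum of an operator that is symmetric for the density $\exp(-\sum_k(\theta G_k+\e^{-G_k}))$ and the vector field $\frac12\sum_k(y_{k+1}-y_{k-1})\partial_k$. This field is divergence free and annihilates the density. As there is no explosion, Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK} gives invariance.

Let $y^*$ be the stationary solution with $\theta=N^{2\kappa}$, driven by the same noise. Since $y_k(0)\le CN^\kappa$, we have $y_k(0)\le y_k^*(0)$ for all $k$ w.o.p. The drift of $G_k$ increases with $G_{k-1}$, so this order is preserved.

On a grid of mesh $N^{-3\kappa}$ in $[0,CN^\kappa]$, all $y_k^*$ are at most $2\theta$ w.o.p. Also, w.o.p., all $\beta_k$ oscillate by at most $1/8$ on each grid interval. By \eqref{gapsde}, as long as $\max_ky_k^*\le2\e\theta$, each $\log y^*_k$ increases over a grid interval by at most $2\e\theta N^{-3\kappa}+1/4<1$. So $\max_ky_k^*$ never reaches $2\e\theta$.
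\end{proof}

We now sum \eqref{incr} over the steps before $\hat t$. The gaps $d_k(t)$ of $X(t)$ are constant during each step. By Lemma \ref{quad} and Burkholder's inequality, the conditionally centred terms $\cQ(\zeta_k)$ have partial sums at most $N^{-1/4}$ w.o.p. Their conditional means are $bT/N+O(\delta^2)$. With Lemma \ref{bm} we obtain, w.o.p.\ and for $t\le\hat t$,
\[
X_k(t)=X_k+c_Nt-J\int_0^t\e^{-\lambda d_k(s)}\,\d s+\sigma N^{-1/2}B_k(t)+E_k(t),
\]
where
\[
|E_k(t)|\le C\bigl(N^{1+\kappa}\delta^2/T+N^{-1/6}+T\delta\bigr)\le\varepsilon:=CN^{-8\kappa}.
\]
The functions $\Delta_k=X_k(\cdot)-E_k-Y_k$ are Lipschitz in time and $K$-periodic in $k$. They vanish at $t=0$ and satisfy
\[
\dot\Delta_k=J\bigl(\e^{-\lambda d_k^Y}-\e^{-\lambda d_k}\bigr).
\]
At an index where $\Delta_k$ is maximal, $d_k\le d_k^Y+2\varepsilon$. Lemma \ref{gaps} then gives $\dot\Delta_k\le C\varepsilon N^{-1+2\kappa}$. The minimum is treated in the same way. Hence
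\[
\max_k\sup_{t\le\hat t}|X_k(t)-Y_k(t)|\le\varepsilon+C\varepsilon N^{3\kappa}\le CN^{-5\kappa}.
\]
In particular $\e^{-\lambda d_k(\hat t)}\le CN^{-1+2\kappa}\le\delta^2$. Together with \eqref{renew}, this shows that the pair at time $\hat t$ is admissible, so $\hat t>N^{1+\kappa}$. Finally, $\|W_t-\Phi_{Y(t)}\|\le CT\delta+CN^{-5\kappa}\le N^{-\kappa}$ for $t\le\hat t$. \qed

\subsection{Proof of Theorem \ref{burst}}\label{sburst}

\emph{The open chain.} Suppose that, for $1\le k\le K$,
\begin{equation}\label{chain}
x_k(t)=x_k(0)-J\int_0^t\e^{-\lambda(x_{k-1}-x_k)}\,\d s+g_k(t),\qquad x_0=+\infty,\quad g_k(0)=0 .
\end{equation}
Then $\mathsf z_k=\e^{-\lambda x_k}$ satisfies
\[
\mathsf z_k(t)=\mathsf z_k(0)\e^{-\lambda g_k(t)}+\lambda J\int_0^t\mathsf z_{k-1}(s)\e^{-\lambda(g_k(t)-g_k(s))}\,\d s .
\]
By induction on $k$, changing all $g_k$ by at most $\varepsilon$ in supremum norm changes all $x_k$ by at most $2K\varepsilon$.

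Let $\bar x$ be the solution with $g=0$. The variables $\bar y_k=\e^{-\lambda(\bar x_{k-1}-\bar x_k)}$ solve the cooperative system $\dot{\bar y}_k=\lambda J\bar y_k(\bar y_{k-1}-\bar y_k)$ with $\bar y_1=0$. For any $t_*>0$ this system has the solution $(k-1)/(\lambda J(t+t_*))$. Hence
\begin{equation}\label{selfsim}
\max_k\bar y_k(0)\le\frac1{\lambda Jt_*}\quad\Longrightarrow\quad \max_k\bar y_k(t)\le\frac K{\lambda J(t+t_*)} .
\end{equation}

\emph{Spreading of the burst.} Put $C_1=1+\e^{2\lambda}/(\lambda J)$, $t_*=K^{C_2}$ and
\[
\delta(t)^2=\frac{C_1K}{t+t_*},\qquad t_0=0,\qquad t_{n+1}=t_n+T_n,\qquad T_n=\delta(t_n)^{-\kappa/20}.
\]
Let $t^\circ$ be the first $t_n$ exceeding $N^{1-\kappa/2}$. We have $\delta(t_{n+1})\ge\delta(t_n)/2$, and
\[
\sum_n\delta(t_n)^2\le C\int_0^\infty\delta(t)^{2+\kappa/20}\,\d t\le CK\delta(0)^{\kappa/20}.
\]
We first choose $C_2$ so large that $K^2\delta(0)^{\kappa/20}$ is below a small constant, for all $K\ge2$. In particular $\delta(0)\le\delta_0$ and all $T_n$ are as large as Proposition \ref{step} requires. We then choose $C_0$ large. Since $C_0\log K\le\lambda^{-1}\log N$, we may assume $K\le N^{\kappa/20}$ and $t_*\le N^{1/2}$. Remark \ref{newton} gives a $\delta(0)$-admissible initial train, within distance $1$ of $X$, which satisfies the premise of \eqref{selfsim}. Start $\bar x$ from it.

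Apply Proposition \ref{step} on $[t_n,t_{n+1}]$ with $\delta=\delta(t_n)$ and $\nu=N^{-1/2+\kappa/40}$, as long as the pair is admissible and $t_n<t^\circ$. Its noise hypothesis holds w.o.p. By \eqref{incr}, the functions $x_k(t)=X_k(t)-ct$ solve \eqref{chain}, where $g_k$ consists of four parts.
\begin{itemize}
\item The errors $O(\delta(t_n)^2)$ and an error $O(T_n\delta(t_n)^2)$ from the current step. Together these are at most $1/(4K)$, by the choice of $C_2$.
\item The sum of the $\xi_k$. This is a martingale with bracket $O(t^\circ/N)$, so it is at most $N^{-\kappa/5}$ w.o.p.
\item The sum of the $\cQ(\zeta_k)$. It is at most $Ct^\circ\nu^2\max_nT_n^2\le CN^{-2\kappa/5}$.
\item For $k=1$, the interaction across the remaining gap $d_1$. The total displacement of each $x_k$ is $O(K\log N)$, so $d_1\ge N/2$ and this term is exponentially small.
\end{itemize}
Thus $|g_k|\le1/(2K)$ and $|x_k-\bar x_k|\le1$. By \eqref{selfsim}, $\e^{-\lambda d_k(t)}\le\delta(t)^2$. With \eqref{renew}, this shows that admissibility is never lost up to time $t^\circ$.

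Since $\delta(t^\circ)^2\le N^{-1+\kappa}$, Theorem \ref{main} applies from time $t^\circ$, by the Markov property. It provides $Y$, with $Y(t^\circ)=X(t^\circ)$, and the bound \eqref{close}. The shift $\gamma_N=X_1(t^\circ)-c_Nt^\circ$ is bounded; on the exceptional event we set it to zero.

\emph{Loss of the initial spacing.} Let $s_0=\lambda^2\sigma^2t^\circ/N=O(N^{-\kappa/2})$. We have
\[
\e^{-\lambda\bar x_k(t)}=\sum_{j\le k}\e^{-\lambda\bar x_j(0)}\frac{(\lambda Jt)^{k-j}}{(k-j)!},
\]
and $\e^{\lambda d_k}\le t^\circ$ for the initial gaps $d_2,\dots,d_K$. In the variables \eqref{scale} it follows that
\[
h_1(s_0)=-\lambda\gamma_N,\qquad \e^{h_j(s_0)-h_1(s_0)}\le(CN^{-\kappa/2})^{j-1}.
\]
By Lemma \ref{gaps}, each $Y_k-c_Nt$ moves by at most $CN^{3\kappa}$ w.o.p., so the gap $d_1^Y$ stays above $N/2$. Up to an exponentially small error, $Y$ therefore solves the open chain. Extend the $\beta_k$ to $[0,s_0]$ by independent Brownian motions. For $s\ge s_0$,
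\begin{equation}\label{twosums}
\e^{h_k(s)+o(1)}=\sum_{j\le k}\e^{h_j(s_0)}Z_{j,k}(s_0,s),\qquad Z_k(s)=\sum_{j\le k}Z_j(s_0)Z_{j,k}(s_0,s).
\end{equation}
Let $s_1=N^{-\kappa/3}$. The oscillations of $\beta_1,\dots,\beta_K$ on $[0,s_0+s_1]$ have a sum of mean $O(K\sqrt{s_1})\to0$. So this sum is $o(1)$ with probability tending to one. On that event,
\[
Z_j(s_0)=\e^{o(1)}\frac{s_0^{j-1}}{(j-1)!},\qquad Z_{j,i}(s_0,s_0+s_1)=\e^{o(1)}\frac{s_1^{i-j}}{(i-j)!}.
\]
Decomposing paths at time $s_0+s_1$ gives
\[
Z_{j,k}(s_0,s)\le2(K/s_1)^{j-1}Z_{1,k}(s_0,s),\qquad s\ge s_0+s_1 .
\]
Since $N^{-\kappa/2}K/s_1\to0$, both sums in \eqref{twosums} equal $1+o(1)$ times their first term. Hence $h_k(s)=-\lambda\gamma_N+\log Z_k(s)+o(1)$ uniformly in $k$ and $s\ge s_0+s_1$. This is the assertion. \qed

\subsection{Proof of Corollary \ref{cor}}

Part (i) is immediate. For (ii), Brownian scaling and Laplace's method show that the variables $s^{-1/2}\log Z_k(s)$ converge jointly in law, as $s\to\infty$, to
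\[
\max_{0=s_0\le\dots\le s_k=1}\ \sum_{i=1}^k\bigl(\beta_i(s_i)-\beta_i(s_{i-1})\bigr),\qquad 1\le k\le K .
\]
By Baryshnikov \cite{Bar}, this vector has the law of the largest eigenvalues of the corners of $H$. For (iii), note that $t\le N^{1+\kappa}$ because $K\le N^{\kappa/20}$. Borodin, Corwin and Ferrari \cite[Theorem 1.3]{BCF} prove that
\[
\frac{\log Z_K(\Psi'(\theta)K)-K(\theta\Psi'(\theta)-\Psi(\theta))}{(-\Psi''(\theta)/2)^{1/3}K^{1/3}}
\]
converges to the GUE Tracy--Widom law. The bounded shift $\gamma_N$ disappears in both limits. \qed

\section{Application to Electrophysiology}\label{sapp}

Take two-state channels, so that $m=1$. Let $0<a<1/2$, $0<\gamma<4$, $\varepsilon>0$, and let $\Lambda$ be large. For $|u|\le2$ set
\[
f(u)=u(u-a)(1-u),\quad g_0=-g_1=\frac\Lambda2,\quad q_{01}(u)=\varepsilon\Bigl(\frac\gamma2+\frac u\Lambda\Bigr),\quad q_{10}(u)=\varepsilon\Bigl(\frac\gamma2-\frac u\Lambda\Bigr).
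\]
Extend these functions as required in Section \ref{smodel}. In the variable $w=\Lambda(p-\frac12)$, the deterministic limit is the FitzHugh--Nagumo system
\[
u_t=u_{xx}+f(u)-w,\qquad w_t=\varepsilon(u-\gamma w).
\]

\begin{theorem}\label{fhn}
For all sufficiently small $\varepsilon>0$, the fast pulse of this model satisfies Assumptions A. Hence Theorems \ref{main} and \ref{burst} and Corollary \ref{cor} hold for it.
\end{theorem}

We use the following known facts about the fast pulse $(u,w)$. It exists and is spectrally stable \cite{JKL,Jones,CRS}, and hence linearly stable in $L^2$ \cite{GLS}. Its construction by geometric singular perturbation theory \cite{JKL,CRS} gives the following description as $\varepsilon\to0$. The constants $R,\kappa_1>0$ are independent of $\varepsilon$.
\begin{itemize}
\item[(F1)] The speed tends to $c_0=\sqrt2(\frac12-a)$, and $u,u',w$ are uniformly bounded. After a translation, $u\to u_f$ and $u(x_b+\cdot)\to u_b$ in $C^2_{\rm loc}$, where $x_b<0$ is of order $1/\varepsilon$. The front $u_f$ decreases from $1$ to $0$ and the back $u_b$ increases. Both are heteroclinic solutions of $u''+c_0u'+f(u)=\text{const}$.
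\item[(F2)] At distance at least $R$ from $0$ and $x_b$ we have $f'(u)\le-\kappa_1$. On $[x_b+R,-R]$ we have $u-\gamma w\ge\kappa_1$. For $x\ge0$ we have $|u|+|u'|+|w|\le C\e^{-\kappa_1x}$.
\item[(F3)] As $x\to-\infty$, the orbit approaches the origin along the slow manifold, from the side $w>0$.
\end{itemize}

\begin{proof}
Assumptions (A1) and (A2) have just been quoted. The polynomial in (A3) is
\[
(\xi^2+c\xi-a)(c\xi-\varepsilon\gamma)+\varepsilon .
\]
It has a simple root $\lambda\sim\varepsilon(\gamma+1/a)/c_0$ and two real roots bounded away from zero. So (A3) holds. By (F3), the vector $r=(r_u,r_w)$ has $r_w>0$. Since $r_w=(\lambda^2+c\lambda-a)r_u$, we get $r_u<0$.

A bounded adjoint solution $(P,Q)\ne0$ satisfies
\begin{equation}\label{adj}
P''-cP'+f'(u)P=-\varepsilon Q,\qquad Q(x)=-\frac1c\int_{-\infty}^x\e^{-\varepsilon\gamma(x-y)/c}P(y)\,\d y .
\end{equation}
In particular $Q\not\equiv0$. The rates are positive and $0<\bar p<1$, so $\sigma>0$. It remains to determine the sign of
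\begin{equation}\label{Jfhn}
J=r_u\,\frac{\int P\,(f'(u)+a)\,\e^{\lambda x}\,\d x}{\int(Pu'+Qw')\,\d x}.
\end{equation}
The idea is that $P$ concentrates at the front.

Fix a small $\eta_0>0$, independent of $\varepsilon$. The adjoint equation at rest has just one characteristic exponent with positive real part, and it is bounded away from zero. So $\e^{-\eta_0x}P$ vanishes at $\pm\infty$. Normalise its maximal modulus to $1$. Then $|Q|\le C\e^{\eta_0x}$. At a point of maximal modulus, \eqref{adj} gives $\eta_0^2-c\eta_0+f'(u)\ge-C\varepsilon$. By (F2), this point is within distance $R$ of $0$ or of $x_b$. We argue along a subsequence $\varepsilon\to0$ on which one of these cases holds.

\emph{The maximum is not near $x_b$.} Suppose it is. Move the origin to $x_b$ and renormalise, so that again $|P|\le\e^{\eta_0x}$ and $|Q|\le C\e^{\eta_0x}$. Along a further subsequence, $P$ converges locally to a non-zero solution of $P''-c_0P'+f'(u_b)P=0$ which is bounded at $-\infty$. Such a solution is $k\,\e^{c_0x}u_b'$ with $k\ne0$.

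Both $P$ and $u'$ solve equations $y''\mp cy'+f'(u)y=g$, with $g=-\varepsilon Q$ and $g=w'=O(\varepsilon)$ respectively. On the plateau $[R,|x_b|-R]$, the functions $\e^{\xi x}$ with $|\xi|\le2\eta_0$ are strict supersolutions if $\eta_0$ is small. Let $x_1=(2\eta_0)^{-1}\log(1/\varepsilon)$. The maximum principle on the plateau gives, for $R\le x\le x_1+1$,
\[
|P|\le C(\e^{-2\eta_0x}+\varepsilon\e^{\eta_0x}),\qquad |u'|\le C(\e^{-2\eta_0x}+\varepsilon).
\]
Here the contribution from the far end of the plateau is exponentially small in $1/\varepsilon$. By the differential equations, at $x_1$ we have $P,P'=O(\sqrt\varepsilon)$ and $u',u''=O(\varepsilon)$. The bound on $P$ also gives
\[
Q(x_1)\to-\frac k{c_0}\int\e^{c_0x}u_b'\,\d x\ne0 .
\]
Now the expression $Pu''-P'u'+cPu'+cQw'$ has zero derivative, by \eqref{adj} and $\cL\phi'=0$, and it vanishes at infinity. Its first three terms are $O(\varepsilon^{3/2})$ at $x_1$. Its last term is $-\varepsilon Q(u-\gamma w)$, which by (F2) is of exact order $\varepsilon$ there. This is a contradiction.

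\emph{The sign.} The maximum is therefore near $0$. As before, $P\to kP_f$ locally along a subsequence, where $P_f=\e^{c_0x}u_f'$ and $k\ne0$. The bounds $|P|+|Q|\le C\e^{\eta_0x}$ and (F2) justify dominated convergence in \eqref{Jfhn}. The term $Qw'$ drops out because $w'=-\varepsilon(u-\gamma w)/c$. Moreover $\int f'(u_f)P_f=-\int(P_f''-c_0P_f')=0$. Hence, along every such subsequence,
\[
\frac J{r_u}\longrightarrow a\,\frac{\int\e^{c_0x}u_f'\,\d x}{\int\e^{c_0x}(u_f')^2\,\d x}<0 .
\]
Since $r_u<0$, we conclude that $J>0$ for small $\varepsilon$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{semigroup}}

The bound for $\Pi$ follows from \eqref{tails} for any $\eta\le\lambda/4$.

\emph{Global decay.} Since $c\ne0$, the operators $\cL$ and $\cL^*$ have domain $H^2\times(H^1)^m$. So $1-\cL$ is an isomorphism from $L^2$ onto $H^{-2}\times(H^{-1})^m$, and it commutes with $S(t)-\Pi$. The decay in (A2) therefore holds on the latter space. By interpolation it holds on $\mathcal Z=H^{-3/2}\times(H^{-3/4})^m$, which contains $\cY$.

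The semigroup of $A+c\partial_x$ is bounded on $\cY$ and on $\cH$. For $t\le1$ it has norm $O(t^{-3/8})$ from $\mathcal Z$ to $\cY$ and $O(t^{-3/4})$ from $\cY$ to $\cH$. Multiplication by $F'(\phi)$ is bounded on $\cY$, so by Duhamel's formula $S(t)$ obeys the same bounds. In particular $S(1)$ maps $\mathcal Z$ into $\cH$. Writing $S(t)-\Pi=S(1)(S(t-1)-\Pi)$ for $t\ge1$, we obtain
\begin{equation}\label{glob}
\|S(t)-\Pi\|_{\cH\to\cH}\le C\e^{-\omega_0t},\qquad \|S(t)-\Pi\|_{\cY\to\cH}\le C(1+t^{-3/4})\e^{-\omega_0t}.
\end{equation}

\emph{Localisation.} The operators $\e^{\pm\lambda x}\cL\e^{\mp\lambda x}$ differ from $\cL$ by a constant drift in the voltage component and by bounded terms of order zero. Their semigroups thus satisfy the same short-time bounds and grow at most like $\e^{Ct}$. With $\chi_y=\chi(\cdot-y)$, and using \eqref{tails} for $\Pi$, this gives
\[
\|\chi_y(S(t)-\Pi)\chi_{y'}\|_{\cH\to\cH}\le C\e^{Ct-\lambda|y-y'|}.
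\]
The same bound holds from $\cY$ to $\cH$ with an extra factor $1+t^{-3/4}$. Take a geometric mean with \eqref{glob}, putting a small weight on the last bound. This gives $C\e^{-\omega t-2\eta|y-y'|}$, again with the extra factor from $\cY$ to $\cH$, for some $\omega>0$ and $\eta\in(0,\lambda/4]$. Summing over a partition of unity extends $S(t)$ to the uniformly local spaces and proves the lemma. \qed

\subsection{Proof of Lemma \ref{inter}}

Let $X_k=0$ and $\phi_j=\phi(\cdot-X_j)$. Since $F(0)=0$, we have $|R|\le C\sum_{i<j}|\phi_i||\phi_j|\le C\e^{-\lambda\ell}$. So the region $|x|>\ell/4$ contributes $O(\e^{-5\lambda\ell/4})$ to $\pr{\psi}{R}$. For $|x|\le\ell/4$, Taylor's formula and \eqref{tails} give
\[
R=\bigl(F'(\phi)-F'(0)\bigr)\sum_{j\ne k}\phi_j+O(\e^{-3\lambda\ell/2}),\qquad \sum_{j\ne k}\phi_j=r\e^{\lambda(x-d_k)}+O(\e^{-\lambda'(\ell-|x|)}).
\]
We have $|\psi||F'(\phi)-F'(0)|\le C\e^{-2\lambda|x|}$ and $\lambda'\le5\lambda/4$. Hence the error terms contribute $O(\e^{-\lambda'\ell})$. Extending the integral of the main term to $\R$ costs $O(\e^{-5\lambda\ell/4})$ and produces $J\e^{-\lambda d_k}$. \qed

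\end{document}
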